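# Factorial divergence of the loop expansion in three-dimensional cosmological perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the loop expansion of the matter power spectrum for the three-dimensional Euler–Poisson equations with Gaussian initial data. In one dimension this expansion converges at each wave number, whereas three-loop computations suggest that it diverges in three. For spectra of cold dark matter type, with or without a cut-off, we bound the $L$-loop term by $C^LL!$. We then show that this growth is attained at every sufficiently small wave number, so that the series has radius of convergence zero. This holds in any analytic background with Zel'dovich initial conditions, at all times outside a set of Hausdorff dimension zero. It also holds for the pure growing mode, for all constant values of $\Omega_m/f^2$ outside such a set. We do not determine the exceptional sets. For every constant value, including the Einstein–de Sitter one, we prove that the expansion of the density diverges in mean square at each non-zero wave number, and that with a cut-off the expansion of the correlation function diverges.

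*2020 Mathematics Subject Classification.* 85A40, 35R60 (primary), 81T18, 31A05 (secondary).

## 1. Introduction

Analytic predictions for the large-scale structure of the universe rest largely on standard perturbation theory [2]. Dark matter is modelled as a pressureless self-gravitating fluid, and its density is expanded in powers of a Gaussian initial field. Wick's theorem then turns the power spectrum into a sum over loop diagrams.

For a fixed smooth initial field, convergence is well understood. Zheligovsky and Frisch [15] proved that the Lagrangian form of the expansion has a positive radius of convergence, and Rampf, Villone and Frisch [11] extended this to a universe with a cosmological constant. For a spherical top-hat, the radius is finite and was determined by Nadkarni-Ghosh and Chernoff [8].

These results do not decide what happens after Gaussian averaging. The one-dimensional model, in which the Zel'dovich approximation is exact, shows that the answer is delicate. There McQuinn and White [7] found that the loop expansion of the power spectrum converges at each wave number. Pajer and van der Woude [9] completed the proof, and showed that the expansion of the correlation function diverges.

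In three dimensions, Blas, Garny and Konstandin [3] computed three loops and found behaviour typical of a divergent series, even at small wave numbers. They observed that a conclusion would require knowing the coefficients at large order. Konstandin, Porto and Rubira [6] reported similar evidence in the effective field theory. To our knowledge, neither an upper nor a lower bound on the large-order growth of the three-dimensional loop expansion has been proved.

This article provides both. Theorem 2.1 shows that the $L$-loop term at a fixed small wave number grows like $L!$, up to exponential factors, except possibly for a very thin set of times or of couplings. Theorem 2.2 gives two divergence statements with no exceptional coupling. One is false in dimension one, and the other is a three-dimensional counterpart of the result of [9].

The upper bound combines an estimate that is exponential in the order with a count of Wick pairings. This scheme is classical in field theory [4], and is used for a quadratic stochastic PDE in [1]. The exponential estimate adapts the div–curl argument of [15].

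The lower bound must rule out cancellations among factorially many diagrams. We expand to first order in the gravitational force around Zel'dovich trajectories, as is done in kinetic field theory [5]. Since Newton's kernel is harmonic, this first-order term can be evaluated at every loop order, and it grows factorially. Potential theory transfers that growth to finite coupling, following an idea used by Ilyashenko and Pérez-Marco for normal forms (see [10]).

Section 2 defines the expansion and states the results. Section 3 derives a Lagrangian representation of its kernels, which are estimated in Section 4. Section 5 analyses the first-order term, and Section 6 completes the proofs.

## 2. Model and results

The density contrast $\delta$ and the rescaled velocity $u$ satisfy, on $\mathbb R^3$,

$$
\partial_\eta\delta+\nabla\cdot\big((1+\delta)u\big)=0,\qquad
\partial_\eta u+(u\cdot\nabla)u+(\alpha-1)u=\alpha G,\qquad G=-\nabla\Delta^{-1}\delta. \tag{2.1}
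$$

Here $\eta$ is the logarithm of the linear growth factor, and $\alpha(\eta)=3\Omega_m/(2f^2)$, where $f$ is the logarithmic growth rate [2]. The Einstein–de Sitter universe has $\alpha=3/2$.

Given a field $\varphi$, put $\psi=-\nabla\Delta^{-1}\varphi$. Perturbation theory is the formal solution $\delta=\sum_{n\ge1}\sigma^n\delta_n$, $u=\sum_{n\ge1}\sigma^nu_n$ with

$$
\delta_1=e^\eta\varphi,\qquad u_1=e^\eta\psi,\qquad \delta_n,u_n=O(e^{n\eta})\quad\text{as }\eta\to-\infty .
$$

At each order and wave number, this is a linear ODE. It has exactly one solution with the required decay if $\alpha$ is bounded and $\operatorname{Re}\alpha\ge-1/2$, because non-zero homogeneous solutions decay at most like $e^{3\eta/2}$. For $\alpha=0$, the particles follow the Zel'dovich trajectories $q+\sigma e^\eta\psi(q)$.

Two choices of $\alpha$ are of interest.

- **Zel'dovich initial conditions.** Here $\alpha=0$ for $\eta<0$, and $\alpha$ is positive and real-analytic on an interval $[0,T_*)$. The fluid starts from the Zel'dovich approximation at a finite time, as in many simulations [13]. It then evolves in an arbitrary analytic background, such as Einstein–de Sitter or $\Lambda$CDM.
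- **Pure growing mode.** Here $\alpha>0$ is constant, and $\delta_n$ is proportional to $e^{n\eta}$.

We write $\varphi(x)=\int e^{ip\cdot x}\hat\varphi(p)\,dp$. The symbol $\int_k$ denotes integration over $\{p_1+\dots+p_m=k\}$ with respect to $dp_1\cdots dp_{m-1}$. At the observation time $\eta=T$,

$$
\hat\delta_n(k)=\int_kF_n(p_1,\dots,p_n)\prod_i\hat\varphi(p_i).
$$

The kernels $F_n$ are symmetric and even, and they are real when $\alpha$ is real. They extend continuously to all non-zero $p_i$ (Corollary 3.3).

Now let $\varphi$ be a centred Gaussian field with $\mathbb E[\varphi(x)\varphi(0)]=\int e^{ip\cdot x}P(p)\,dp$. We assume throughout:

**(A)** The function $P\ge0$ is radial, integrable, and bounded outside each neighbourhood of $0$. Near $0$, one has $P(p)\asymp|p|^\nu$ for some $\nu\in(-1,2)$.

For $n=m+2j$ with $j\ge0$, set

$$
\Gamma_{n,m}(p_1,\dots,p_m)=\frac{n!}{m!\,j!\,2^j}\int F_n(p_1,\dots,p_m,q_1,-q_1,\dots,q_j,-q_j)\prod_iP(q_i)\,dq_i ,
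$$

and set $\Gamma_{n,m}=0$ otherwise. By Wick's theorem, the cross-spectrum of $\delta_n$ and $\delta_{n'}$ at $k\neq0$ is

$$
S_{n,n'}(k)=\sum_{m\ge1}m!\int_k\Gamma_{n,m}\Gamma_{n',m}\prod_{i=1}^mP(p_i). \tag{2.2}
$$

The *loop expansion* of the power spectrum is

$$
\sum_{L\ge0}\sigma^{2L+2}S_L(k),\qquad S_L=\sum_{n+n'=2L+2}S_{n,n'}. \tag{2.3}
$$

We say that a sequence $(a_L)$ has *exact factorial growth* if

$$
0<\limsup_{L\to\infty}\big(|a_L|/L!\big)^{1/L}<\infty .
$$

**Theorem 2.1 (Main result).** *Assume (A). There is $k_0>0$, depending only on $P$, such that the following hold.*

1. *For any bounded measurable $\alpha\ge0$, any $T$ and any $k\ne0$, one has $|S_L(k)|\le C_kC^LL!$ for all $L$, with $C$ independent of $k$.*
2. *For Zel'dovich initial conditions and each $k$ with $0<|k|<k_0$, the sequence $S_L(k)$ has exact factorial growth for all $T\in(0,T_*)$ outside a set of Hausdorff dimension zero.*
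3. *For the pure growing mode and each $k$ with $0<|k|<k_0$, the sequence $S_L(k)$ has exact factorial growth for all $\alpha>0$ outside a set of Hausdorff dimension zero.*

In the last two cases, (2.3) diverges for every $\sigma\ne0$. The next theorem applies to each constant $\alpha$.

**Theorem 2.2.** *Assume (A), and consider the pure growing mode with any $\alpha>0$, for instance $\alpha=3/2$.*

1. *For every $k\neq0$, the power spectrum $S_{n,n}(k)$ of $\delta_n$ has exact factorial growth in $n$. The loop coefficients of the cross-spectrum between two times $T$ and $T'$ have exact factorial growth for all $T'-T$ outside a set of Hausdorff dimension zero.*
2. *If $P$ has compact support, then (2.3) diverges in $\mathcal S'(\mathbb R^3)$ for every $\sigma\neq0$. So does its Fourier transform, the expansion of the two-point correlation function.*

**Remark 2.3.** A cold dark matter spectrum behaves like $|p|^{n_s}$ near $0$ and like $|p|^{n_s-4}\log^2|p|$ at infinity. For the measured value $n_s\approx0.96$, it satisfies (A) without any cut-off. The borderline tail $n_s=1$, used in the heuristic estimate of [3], has infinite variance and is covered only with a cut-off.

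**Remark 2.4.** The exceptional sets may depend on $k$ and $P$, and we do not identify them. In particular, we do not prove divergence of the equal-time series at a fixed $k$ for the pure growing mode at the single value $\alpha=3/2$. Theorem 2.2 shows that convergence there would require a cancellation of factorial size among the $S_{n,n'}$ with $n+n'$ fixed.

Informally, the divergence cannot be cured by going to larger scales or by weakening the initial field. Nor is it caused by short wavelengths, since (A) allows an arbitrarily low cut-off. It comes from the non-local part of the gravitational force, which vanishes in one dimension.

Several questions remain open.

- Are the exceptional sets empty, and can one take $k_0=\infty$?
- The Borel transform of (2.3) converges in a disc independent of $k$. Where are its singularities?
- How do the counterterms of the effective field theory change the large-order behaviour?

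## 3. Lagrangian representation

It is convenient to compute $F_n$ in a finite-dimensional algebra. Write $[n]=\{1,\dots,n\}$. Fix $p_1,\dots,p_n$ such that $p_B=\sum_{i\in B}p_i\neq0$ for each non-empty $B\subset[n]$. Take commuting symbols $\varepsilon_i$ with $\varepsilon_i^2=0$, and consider the functions

$$
f=\sum_{B\subset[n]}f_B\,e_B,\qquad e_B(x)=e^{ip_B\cdot x}\prod_{i\in B}\varepsilon_i .
$$

For $\sigma=1$ and $\varphi=\sum_ia_ie_{\{i\}}$, the perturbation series terminates, and

$$
\delta_{[n]}=n!\,a_1\cdots a_n\,F_n(p_1,\dots,p_n). \tag{3.1}
$$

If $X(q)=q+\Psi(q)$ with $\Psi_\varnothing=0$, define composition by $e_B\circ X=e_B\exp(ip_B\cdot\Psi)$. This is a finite sum, and it obeys the usual rules of calculus.

Define the displacement $\Psi$, by induction on $|B|$, through $\partial_\eta\Psi=u\circ X$ and $\Psi(-\infty)=0$. Then (2.1) gives

$$
\partial_\eta^2\Psi+(\alpha-1)\partial_\eta\Psi=\alpha\,G\circ X. \tag{3.2}
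$$

**Lemma 3.1.** *For $B\neq\varnothing$,*

$$
(1+\delta\circ X)\det(\mathrm{Id}+\nabla\Psi)=1,\qquad \delta_B=\big(e^{-ip_B\cdot\Psi}\big)_B. \tag{3.3}
$$

*Proof.* The first identity follows from Liouville's formula and the continuity equation. For the second, put $\varrho_B=(e^{-ip_B\cdot\Psi})_B$ for all $B$. Then

$$
\partial_\eta\varrho_B=-ip_B\cdot\sum_{B'\subset B}u_{B'}\big(e^{-ip_{B\setminus B'}\cdot\Psi}\big)_{B\setminus B'}=-\big(\nabla\cdot(\varrho u)\big)_B .
$$

Since $\varrho\to1$ as $\eta\to-\infty$, induction on $|B|$ gives $\varrho=1+\delta$. ∎

Let $K(r)=r/(4\pi|r|^3)$, and view $K_m=\nabla^mK/m!$ as an $m$-linear map. It has parity $(-1)^{m+1}$. By analyticity and homogeneity, $|K_m(r)|\le C^m|r|^{-m-2}$. Let $\Pi=\nabla\Delta^{-1}\nabla\cdot$ be the projection on gradients.

**Lemma 3.2.** *One has $G\circ X=\Pi\Psi+N$, where $N=\sum_{m\ge2}N_m(\Psi)$ and*

$$
N_m(\Psi)(q)=\int_{\mathbb R^3}K_m(r)\big[(\Psi(q+r)-\Psi(q))^{\otimes m}\big]\,dr. \tag{3.4}
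$$

*Proof.* By (3.3),

$$
G\circ X=\sum_{B\neq\varnothing}\frac{ip_B}{|p_B|^2}\big(e^{-ip_B\cdot\Psi}\big)_B\;e_B\,e^{ip_B\cdot\Psi}.
$$

The part linear in $\Psi$ is $\Pi\Psi$. For $m\ge2$, the distribution $\nabla^mK$ is integrable at infinity. Its pairing with $e^{ip\cdot r}$ is $(-ip)^{\otimes m}\otimes ip/|p|^2$, with value $0$ at $p=0$. By the binomial formula, the part of degree $m$ is therefore (3.4), understood as a distributional pairing.

The test function vanishes to order $m$ at $r=0$. A smooth cut-off at $|r|\sim\epsilon$ thus changes the pairing by $O(\int_{|r|\le2\epsilon}|K|)=O(\epsilon)$. Hence the pairing equals the absolutely convergent integral. ∎

It follows from (3.2) that $Y=\Psi-e^\eta\psi$ is $O(e^{2\eta})$ and solves

$$
(\partial_\eta+\alpha)(\partial_\eta-1)\Pi Y=\alpha\Pi N,\qquad
(\partial_\eta+\alpha-1)\partial_\eta(1-\Pi)Y=\alpha(1-\Pi)N. \tag{3.5}
$$

**Corollary 3.3.** *The kernel $F_n$ extends continuously to $(\mathbb R^3\setminus\{0\})^n$.*

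*Proof.* The symbol of $N_m$ is $\int K_m(r)\prod_{j=1}^m(e^{i\ell_j\cdot r}-1)\,dr$, which is continuous in $(\ell_j)$. We have

$$
\prod_j(e^{i\ell_j\cdot r}-1)=e^{i\ell\cdot r/2}\prod_j2i\sin(\ell_j\cdot r/2),\qquad \ell=\sum_j\ell_j. \tag{3.6}
$$

By parity, the symbol vanishes when $\ell=0$, so it remains continuous after applying $\Pi$. Induction in (3.5) shows that each $\Psi_B$ extends continuously. The claim follows from (3.1) and (3.3). ∎

## 4. Bounds on the loop coefficients

We use the norms

$$
\|f\|_0=\sum_B|f_B|,\qquad \|f\|=\sum_B(1+|p_B|)|f_B|.
$$

The first is submultiplicative. No constant in this section depends on $n$ or on the $p_i$.

**Lemma 4.1.** *There are $c,C>0$ such that $\|N\|\le C\|\Psi\|^2$ whenever $\|\Psi\|\le c$.*

*Proof.* We have $\|\Psi(\cdot+r)-\Psi\|_0\le2\min(1,|r|)\|\Psi\|$. By (3.4), $\|N_m\|_0\le(C\|\Psi\|)^m$, which bounds $\|N\|_0$.

For the gradient, put $M=\nabla\Psi$ and $H=(\nabla G)\circ X$. The chain rule gives

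$$
\nabla N=H-\nabla\Pi\Psi+HM .
$$

In particular, $\|H\|_0\le C(\|M\|_0+\|\nabla N\|_0)$ for small $c$.

Both $H$ and $\nabla\Pi\Psi$ are symmetric. By (3.3), their traces are $1-1/\det(\mathrm{Id}+M)$ and $\operatorname{tr}M$, which differ by $O(\|M\|_0^2)$. Therefore

$$
\|\nabla N\|_0\le C\big(\|\nabla\cdot N\|_0+\|\nabla\times N\|_0\big)\le C\|M\|_0\big(\|M\|_0+\|\nabla N\|_0\big).
$$

For small $c$, the last term can be absorbed in the left-hand side. ∎

**Proposition 4.2.** *Let $\alpha$ be bounded with $\operatorname{Re}\alpha\ge-1/2$, and let $k=p_1+\dots+p_n$. Then*

$$
|F_n(p_1,\dots,p_n)|\le C^ne^{|k|}\prod_i\big(1+|p_i|^{-1}\big), \tag{4.1}
$$

*where $C$ depends only on $T$ and $\sup|\alpha|$. Moreover, $F_n$ is holomorphic, and (4.1) holds locally uniformly, in each of the following parameters:*

- *a constant $\alpha$ in the half-plane $\operatorname{Re}\alpha>-1/2$;*
- *for Zel'dovich initial conditions, the time $T$ in any convex open set $U\ni0$ to which $\alpha|_{[0,T_*)}$ extends holomorphically.*

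*Proof.* Let $\mathcal N=\sup_{\eta\le T}e^{-\eta}\|\Psi(\eta)\|$. The propagators from $s$ to $\eta$ of the first-order factors in (3.5) are bounded by $e^{3(\eta-s)/2}$. If $\mathcal N$ is small, Lemma 4.1 bounds the sources by $C\mathcal N^2e^{2s}$. Hence

$$
\mathcal N\le\|\psi\|+C\mathcal N^2 .
$$

Since $\mathcal N$ is continuous in the amplitudes $a_i$ and vanishes with them, there is $c_1>0$ such that $\|\psi\|\le c_1$ implies $\|\Psi(T)\|\le1$.

Choose $a_i=c_1n^{-1}(1+|p_i|^{-1})^{-1}$, so that $\|\psi\|=c_1$. Then (3.1) and (3.3) give $n!\,a_1\cdots a_n|F_n|\le e^{|k|}$. This is (4.1), since $n^n\le e^nn!$.

For complex $T$, we integrate the equations along the segment $[0,T]$, with $Y=\partial_\eta Y=0$ at $\eta=0$. The propagators are locally bounded, and the same argument applies. In both families, holomorphy follows order by order from (3.5). ∎

Set $W(p)=P(p)(1+|p|^{-1})^2$. By (A), this function is integrable and bounded by $C(1+|p|^{\nu-2})$.

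**Lemma 4.3.** *One has $W^{*m}(k)\le C^m(1+|k|^{\nu-2})$ for $m\ge1$. There is also a function $\epsilon(k)$, tending to $0$ as $k\to0$, such that*

$$
W^{*m}(k)\le C^m\epsilon(k)|k|^{\nu-2}\qquad\text{for } m\ge2,\ |k|\le1 .
$$

*Proof.* If $p_1+\dots+p_m=k$, the largest $|p_i|$ is at least $|k|/m$. Bounding that factor by its supremum and integrating the others gives the first estimate.

For the second, the region where some $|p_i|$ exceeds $|k|^{1/2}$ contributes at most $C^m|k|^{(\nu-2)/2}$. Its complement contributes at most $C^m|k|^{\nu-2}\int_{|p|\le|k|^{1/2}}W$. ∎

The combinatorial coefficients in (2.2) add up to at most $(n+n'-1)!!$, the number of Wick pairings. By (4.1), each pair contributes one factor $W$. Thus

$$
|S_{n,n'}(k)|\le C^{n+n'}(n+n'-1)!!\;e^{2|k|}\big(1+|k|^{\nu-2}\big). \tag{4.2}
$$

This proves part 1 of Theorem 2.1. By dominated convergence, $S_L(k)$ is holomorphic in the parameters of Proposition 4.2, and (4.2) is locally uniform in them.

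## 5. First order in the gravitational force

Fix $k\neq0$. For $\alpha=0$ and $T=0$, we have $F_n=\frac1{n!}\prod_i(k\cdot p_i)/|p_i|^2$. Counting pairings as above, the corresponding loop coefficients satisfy $|S^{\rm Z}_L(k)|\le C_k^{L+1}/L!$.

We now compute the first correction to them. Put $w_0=w_1=0$, and for $m\ge2$ put

$$
w_m=\frac1{m(m-1)}\ \ \text{(growing mode)},\qquad w_m=1\ \ \text{(Zel'dovich initial conditions)}.
$$

Let $Y^w=\sum_{m\ge2}w_mN_m(\sigma\psi)$. By (3.5), $Y(0)=\alpha Y^w+O(\alpha^2)$ in the first case, and $Y(T)=\frac12\alpha(0)T^2Y^w+O(T^3)$ in the second.

By (3.3), the unperturbed density and its first variation have the same kernels, at total momentum $k$, as the stationary fields

$$
e^{-i\sigma k\cdot\psi}\qquad\text{and}\qquad -ik\cdot Y^w\,e^{-i\sigma k\cdot\psi}.
$$

These kernels are real. Let $\sum_L\sigma^{2L+2}D_L(k)$ be the cross-spectrum of the two fields, that is, the spectral density at $k$ of

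$$
q\longmapsto\mathbb E\Big[ik\cdot Y^w(0)\,e^{-i\sigma k\cdot(\psi(q)-\psi(0))}\Big]. \tag{5.1}
$$

For each fixed $L$, the two cases give the Taylor expansions

$$
S_L=S_L^{\rm Z}+2\alpha D_L+O(\alpha^2),\qquad
S_L=e^{(2L+2)T}S^{\rm Z}_L+\alpha(0)T^2D_L+O(T^3). \tag{5.2}
$$

Proposition 4.2 justifies differentiation under the integrals. The aim of this section is the following lower bound.

**Proposition 5.1.** *There is $k_0>0$ such that, for both choices of $w$ and all $0<|k|<k_0$,*

$$
\limsup_{L\to\infty}\big(|D_L(k)|/L!\big)^{1/L}>0 .
$$

### 5.1 An exact formula

The covariance matrix of $\psi$ is $A(x)=\int e^{ip\cdot x}\,pp^{\mathsf T}|p|^{-4}P(p)\,dp$. Writing $\omega=r/|r|$, isotropy gives

$$
A(0)-A(r)=|r|^2\big(\gamma(r)\,\mathrm{Id}+\beta(r)\,\omega\omega^{\mathsf T}\big),
$$

where $\beta$ and $\gamma$ are radial and $O(\min(1,|r|^{-2}))$. Angular integration yields

$$
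\beta(r)=\int\frac{j_2(|p||r|)}{|p|^2|r|^2}P(p)\,dp,\qquad \frac{j_2(x)}{x^2}=\frac1{16}\int_{-1}^1(1-t^2)^2\cos(xt)\,dt .
$$

Hence $\beta$ is continuous and $|\beta|\le\beta_0:=\beta(0)=\frac1{15}\int P$.

Define $h=h_0+h_1$, where

$$
h_0=(A(0)-A(r))k,\qquad h_1=(A(q-r)-A(q))k .
$$

Let $\Phi_{m,d}(r)$ be the spectral density at $k$ of

$$
q\longmapsto \frac{i(-i)^m}{d!}\;k\cdot K_m(r)[h^{\otimes m}]\;\big(k\cdot A(q)k-k\cdot A(0)k\big)^d, \tag{5.3}
$$

averaged over the direction of $r$. Since $K$ is odd, $\Phi_{0,d}=0$.

**Lemma 5.2.** *One has*

$$
D_L(k)=\sum_{\substack{j+m+d=L+1\\ m\ge1,\ j,d\ge0}}w_{2j+m}\,\frac{(2j+m+1)!}{j!\,(m+1)!}\int\beta(r)^j\,\Phi_{m,d}(r)\,dr. \tag{5.4}
$$

*Proof.* We work order by order in $\sigma$. Since

$$
|e^{ip\cdot r}-1|/|p|\le2\min(1,|r|)(1+|p|^{-1}),
$$

the integral in (3.4) commutes with the momentum integrals.

Let $Z$ be the exponent in (5.1). The Gaussian shift formula replaces $e^Z$ by

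$$
e^{\mathbb EZ^2/2}=\exp\big(\sigma^2k\cdot(A(q)-A(0))k\big),
$$

the factor familiar from the Zel'dovich spectrum [14]. It also shifts $\xi=\psi(r)-\psi(0)$ by $-i\sigma h$. The vector $\xi$ has covariance $2(A(0)-A(r))$, so

$$
\mathbb E\,K_n(r)\big[(\sigma\xi-i\sigma^2h)^{\otimes n}\big]
=\sum_{2j+m=n}\frac{\sigma^{2j+2m}(-i)^m}{j!}\,|r|^{2j}\big(\gamma\Delta_x+\beta(\omega\cdot\nabla_x)^2\big)^jK_m(x)[h^{\otimes m}]\Big|_{x=r}.
$$

Here $\beta,\gamma,\omega,h$ are not differentiated. Since $K_m$ is harmonic away from $0$, all terms containing $\Delta_x$ vanish. Since $K_m$ is homogeneous of degree $-m-2$, the operator $|r|^{2j}(\omega\cdot\nabla_x)^{2j}$ multiplies its value at $r$ by $(2j+m+1)!/(m+1)!$. Expanding the exponential gives (5.4). ∎

### 5.2 Small wave numbers

Only three of the functions $\Phi_{m,d}$ survive at leading order as $k\to0$. Set

$$
\Phi^0_{1,0}=\frac1{30\pi|r|},\qquad\Phi^0_{2,0}=-\frac{\beta(r)}{5\pi|r|},\qquad\Phi^0_{1,1}=-\frac{\beta(r)}{6\pi|r|},
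$$

and $\Phi^0_{m,d}=0$ for all other pairs.

**Lemma 5.3.** *Fix $r_0\ge1$. For $|r|\ge r_0$ and $0<|k|\le1$,*

$$
|\Phi_{m,d}(r)|\le C_k(C|k|)^{m+d}|r|^{-m-2}. \tag{5.5}
$$

*Furthermore, for every $b>0$,*

$$
\lim_{k\to0}\ \sum_{m,d}b^{m+d}\sup_{|r|\le r_0}|r|\,\Big|\frac{\Phi_{m,d}(r)}{|k|^2P(k)}-\Phi^0_{m,d}(r)\Big|=0. \tag{5.6}
$$

*Proof.* Expand (5.3) into at most $2^{m+d}$ terms. Consider a term with $m_0$ factors $h_0$, $m_1$ factors $h_1$, and $l$ factors $k\cdot A(q)k$. Its spectral density is a convolution of $s=m_1+l$ densities. Terms with $s=0$ do not contribute at $k\neq0$.

The density of $h_1$ is

$$
(e^{-ip\cdot r}-1)\,p\,(p\cdot k)\,|p|^{-4}P(p).
$$

It is bounded both by $2|k|W(p)$ and by $|k||r|P(p)/|p|\le|k||r|W(p)$. The density of $k\cdot A(q)k$ is at most $|k|^2W(p)$, and $|h_0|\le C|k|\min(1,|r|^2)$. Together with Lemma 4.3, these bounds prove (5.5).

For $|r|\le r_0$, we claim that after angular averaging the term is bounded by

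$$
C^{m+d}\,|k|^{1+m+2d}\,W^{*s}(k)\,|r|^{-1}. \tag{5.7}
$$

If $m_0\ge1$, this follows directly from the bounds above. If $m_0=0$, symmetrise under $r\mapsto-r$. By (3.6), this produces an additional factor $\sin(\ell\cdot r/2)$, where $\ell$ is the total momentum of the factors $h_1$. Bounding it by $|r|\sum_i|p_i|$ and using $P\le W$ gives (5.7).

The bound improves by a factor $|k|$ in each of two situations, and the gains multiply.

- If $m_0=l=0$, then $\ell=k$.
- If $s=m_1=1$, then the density of $h_1$ is evaluated at $p=k$, where it is at most $|k|^2|r|W(k)$.

Every term therefore carries at least four powers of $|k|$. Note that $|k|^4W(k)\asymp|k|^2P(k)\asymp|k|^{\nu+2}$. By Lemma 4.3, terms with $s\ge2$ gain a further factor $\epsilon(k)$.

Terms with $s=1$ gain a further factor $|k|$, with three exceptions. These are $h_1$ for $(m,d)=(1,0)$, the product $h_0h_1$ for $(2,0)$, and $h_0\,k\cdot A(q)k$ for $(1,1)$. All other terms are bounded by

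$$
C^{m+d}\big(\epsilon(k)+|k|\big)\,|k|^{\max(0,\,m+d-4)}\;\frac{|k|^2P(k)}{|r|},
$$

so their total contribution to (5.6) tends to zero.

It remains to evaluate the three exceptions. Put $t=k\cdot\omega/|k|$, so that

$$
(k\cdot\nabla)(k\cdot K)=\frac{|k|^2(1-3t^2)}{4\pi|r|^3},\qquad
(k\cdot\nabla)^2(k\cdot K)=\frac{|k|^3(15t^3-9t)}{4\pi|r|^4}.
$$

Write $\kappa=|k|^2P(k)/(4\pi|r|)$. After symmetrisation, and up to errors $O(|k|\kappa)$, the three terms are

$$
\begin{aligned}
-\tfrac12(k\cdot r)^2\,\frac{P(k)}{|k|^2}\,(k\cdot\nabla)(k\cdot K)&=\tfrac12\kappa\,(3t^4-t^2),\\
-(k\cdot r)\,\frac{P(k)}{|k|^2}\,(h_0\cdot\nabla)(k\cdot\nabla)(k\cdot K)&=\kappa\big[\gamma(9t^2-15t^4)+\beta(3t^2-9t^4)\big],\\
P(k)\,(h_0\cdot\nabla)(k\cdot K)&=\kappa\big[\gamma(1-3t^2)-2\beta t^2\big].
\end{aligned}
$$

The angular averages of $t^2$ and $t^4$ are $1/3$ and $1/5$. The three terms thus average to $\frac2{15}\kappa$, $-\frac45\beta\kappa$ and $-\frac23\beta\kappa$, as required. ∎

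Let $D^0_L$ be the right-hand side of (5.4), with $\Phi$ replaced by $\Phi^0$ and the integral restricted to $|r|\le r_0$. For $L\ge2$,

$$
D_L^0=\frac{(2L)!}{15\,L!}\Big[(2L+2)(2L+1)w_{2L+1}-2L(2L+1)w_{2L}-5Lw_{2L-1}\Big]\int_0^{r_0}\beta(r)^L\,r\,dr .
$$

The bracket equals $2-L$ when $w_m=1$. When $w_m=1/(m(m-1))$, it equals

$$
-\frac1{L(2L-1)}-\frac{5L}{(2L-1)(2L-2)} .
$$

The leading powers of $L$ cancel in both cases, but only a polynomial factor is lost. Consequently,

$$
\limsup_{L\to\infty}\big(|D_L^0|/(L+2)!\big)^{1/L}=4\beta_0. \tag{5.8}
$$

### 5.3 Proof of Proposition 5.1

The limits $k\to0$ and $L\to\infty$ need not commute. We avoid exchanging them by writing the coefficients as moments of a measure.

Put $z_0=2\beta_0$, and choose $r_0$ such that $|\beta(r)|\le\beta_0/4$ for $|r|\ge r_0$. After division by $(L+2)!$, the coefficient of the integral in (5.4) is

$$
c_j^{m,d}=\frac{w_{2j+m}}{(m+1)!}\binom{2j+m+1}{j}\frac{(j+m+1)!}{(j+m+d+1)!}\le4^j\,2^{m+1}.
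$$

For small $k$, the region $|r|\ge r_0$ contributes $O(z_0^L)$ to $D_L/(L+2)!$. This follows from (5.5). When $m=1$, only $j\ge1$ occurs, and $\beta=O(|r|^{-2})$ makes the integral converge. By (5.6), the remaining terms with $j=0$ also contribute $O(z_0^L)$. The implied constants may depend on $k$.

For $j\ge1$, we use

$$
\binom{2j+m+1}{j}=\frac1\pi\int_0^\pi(4\cos^2\theta)^{j-1}(2\cos\theta)^{m+3}\cos\big((m+1)\theta\big)\,d\theta .
$$

By Euler's beta integral, $w_{2j+m}$ and $(j+m+1)!/(j+m+d+1)!$ are moments of order $j-1$ of positive measures on $[0,1]$ of mass at most $1$. Taking products, we obtain

$$
c_j^{m,d}=\int_{[0,4]}y^{j-1}\,\tau_{m,d}(dy),\qquad \|\tau_{m,d}\|_{\rm TV}\le2^{m+3}.
$$

Let $\mu_M$ be the image under $(y,r)\mapsto y\beta(r)$ of the measure

$$
\sum_{m+d=M}\tau_{m,d}(dy)\,\beta(r)\,\Phi_{m,d}(r)\,\mathbf 1_{|r|\le r_0}\,dr .
$$

By (5.6), $\sum_Mz_0^{-M}\|\mu_M\|_{\rm TV}<\infty$ for small $k$. Hence

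$$
\mu^{(k)}(dz)=\mathbf 1_{|z|>z_0}\sum_Mz^{-M}\mu_M(dz)
$$

is a finite measure on $[-4\beta_0,4\beta_0]$, and

$$
\frac{D_L(k)}{(L+2)!}=\sum_{M\le L}\int z^{L-M}\mu_M(dz)+O(z_0^L)=\int z^L\mu^{(k)}(dz)+O(z_0^L). \tag{5.9}
$$

The last step uses $|z|^{L-M}\le z_0^{L-M}$. This holds for $|z|\le z_0$ and $M\le L$, and also for $|z|>z_0$ and $M>L$.

The same construction with $\Phi^0$ gives a measure $\mu^0$, which is non-zero by (5.8). By (5.6), $\mu^{(k)}/(|k|^2P(k))$ converges to $\mu^0$ in total variation as $k\to0$. There is thus $k_0>0$ such that $\mu^{(k)}\neq0$ for $0<|k|<k_0$.

Suppose that $D_L(k)/(L+2)!=O(z_0^L)$ for such a $k$. By (5.9), the Cauchy transform of $\mu^{(k)}$ extends holomorphically to $\{|\zeta|>z_0\}$. The Stieltjes inversion formula then gives $\mu^{(k)}=0$, a contradiction. ∎

## 6. Asymptotics

### 6.1 From first order to finite coupling

We use three classical facts (see [12, Sections 3.4 and 3.5]). Let $v_L$ be subharmonic functions on a domain $U\subset\mathbb C$, locally uniformly bounded above, and let $v=\limsup v_L$.

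- If $v\equiv-\infty$, then $v_L\to-\infty$ locally uniformly (Hartogs' lemma).
- Otherwise, $v$ agrees outside a polar set with a subharmonic function that is not identically $-\infty$ (the Brelot–Cartan theorem).
- Such a function equals $-\infty$ only on a polar set.

By Frostman's lemma, polar sets have Hausdorff dimension zero.

**Lemma 6.1.** *Let $f_L$ be holomorphic on a domain $U$, with $|f_L|^{1/L}$ locally uniformly bounded. Assume that $\limsup_L\max_Q|f_L|^{1/L}>0$ for some compact $Q\subset U$. Then $\limsup_L|f_L(z)|^{1/L}>0$ for all $z\in U$ outside a set of Hausdorff dimension zero.*

*Proof.* Apply the three facts to $v_L=L^{-1}\log|f_L|$. The hypothesis on $Q$ excludes $v\equiv-\infty$. ∎

*Proof of Theorem 2.1, parts 2 and 3.* Fix $0<|k|<k_0$, and let $f_L=S_L(k)/L!$.

For part 3, we may take $T=0$, and we view $f_L$ as a function of $\alpha$ on $\{\operatorname{Re}\alpha>-1/2\}$. For part 2, fix $T_1<T_*$ and view $f_L$ as a function of $T$ on a thin convex neighbourhood of $[0,T_1]$.

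In both cases, $|f_L|^{1/L}$ is locally uniformly bounded by (4.2). By (5.2), the bound on $S_L^{\rm Z}$ and Proposition 5.1, the first (respectively second) Taylor coefficient of $f_L$ at $0$ has modulus at least $c^L$ for infinitely many $L$. Cauchy's estimate then verifies the hypothesis of Lemma 6.1 on a small circle around $0$.

This proves part 3. Part 2 follows by letting $T_1\uparrow T_*$ along a sequence. ∎

### 6.2 Spherical collapse and mean-square divergence

From now on, $\alpha>0$ is constant and $T=0$. We bound $F_n$ from below by testing it on a spherically symmetric solution.

Choose a radial $\varphi$ such that $\hat\varphi\ge0$ is smooth, has integral $1$, and is supported in an annulus away from $0$ on which $P$ is bounded below. Let $\bar\varphi(q)$ be the average of $\varphi$ over the ball of radius $|q|$ centred at $0$. Then $\psi=-q\bar\varphi/3$. The function $\bar\varphi$ is of Schwartz class, with $\bar\varphi(0)=1$ and $|\bar\varphi|<1$ elsewhere.

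By Newton's theorem, the trajectories $X=qR(\sigma e^\eta\bar\varphi(q))$ give a solution of (2.1) provided that

$$
\ddot R+(\alpha-1)\dot R=\frac\alpha3\big(R-R^{-2}\big),\qquad R(x)=1-\frac x3+O(x^2). \tag{6.1}
$$

Here a dot denotes differentiation with respect to $\log x$. For $\alpha=3/2$, the solution is the classical cycloid. The next lemma records what we need for general $\alpha$.

**Lemma 6.2.** *The power series $R$ has a radius of convergence $x_*\in(0,\infty)$. As $x\uparrow x_*$, one has $R(x)\sim c(x_*-x)^{2/3}$ with $c>0$, and this relation may be differentiated four times.*

*Proof.* Write $y=1-R=\sum_ny_nx^n$. Then $y_1=1/3$, and for $n\ge2$,

$$
(n-1)(n+\alpha)\,y_n=\frac\alpha3\,[x^n]\sum_{m\ge2}(m+1)y^m .
$$

All $y_n$ are positive. The series is majorised by the analytic solution of $3y=x+\sum_{m\ge2}(m+1)y^m$, so $x_*>0$.

For $0<x<x_*$, the recursion and positivity show that $\sum(m+1)y(x)^m$ converges. Hence $y(x)<1$ and $x_*\le3$. If $y(x_*-)<1$, the ODE would continue $y$ analytically past $x_*$, contrary to Pringsheim's theorem. So $R\downarrow0$ as $x\uparrow x_*$.

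The function $v=-\dot R$ is positive and increasing. Multiplying (6.1) by $\dot R$ and integrating gives

$$
\tfrac12v^2=\frac{\alpha}{3R}+O(1+v).
$$

Thus $\dot R\sim-(2\alpha/(3R))^{1/2}$, which gives the claim for $R$ and its first derivative. The next three derivatives follow from (6.1) and its first two derivatives, in which the terms coming from $(\alpha-1)\dot R$ and $\alpha R/3$ are of lower order. ∎

*Proof of Theorem 2.2, part 1.* For small $\sigma$, the spherical solution is smooth, and its Taylor coefficients in $\sigma$ are Schwartz functions of size $O(e^{n\eta})$. By uniqueness, they are the $\delta_n$ and $u_n$ associated with $\varphi$. With the entire function $E(s)=\sin\sqrt s/\sqrt s$, mass conservation gives

$$
g(\sigma):=\sum_n\sigma^n\hat\delta_n(k)=\frac1{(2\pi)^3}\int\Big[E\big(|k|^2|q|^2R(\sigma\bar\varphi(q))^2\big)-E\big(|k|^2|q|^2\big)\Big]dq .
$$

This function is holomorphic for $|\sigma|<x_*$. For any $q_0>0$, the region $|q|\ge q_0$ contributes a function that is holomorphic in a larger disc.

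Since $E'(0)=-1/6$, Lemma 6.2 gives, as $x\uparrow x_*$,

$$
\partial_x^4E\big(sR(x)^2\big)=-c'\,s\,(x_*-x)^{-8/3}\,(1+o(1)),\qquad c'>0,
$$

uniformly for bounded $s\ge0$. For $q_0$ small enough and $\sigma\uparrow x_*$, it follows that

$$
-g^{(4)}(\sigma)\ge c\,|k|^2\int_0^{q_0}\frac{\rho^4\,d\rho}{(x_*-\sigma+C\rho^2)^{8/3}}-O(1)\longrightarrow\infty .
$$

Therefore $\limsup_n|\hat\delta_n(k)|^{1/n}=1/x_*$.

All terms of $S_{n,n}$ in (2.2) are non-negative, and $\Gamma_{n,n}=F_n$. The function $\hat\varphi^2/P$ is bounded and integrable. By the Cauchy–Schwarz inequality,

$$
|\hat\delta_n(k)|^2\le\big(\hat\varphi^2/P\big)^{*n}(k)\int_kF_n^2\prod_iP(p_i)\le C^n\,\frac{S_{n,n}(k)}{n!}.
$$

Together with (4.2), this proves the first assertion.

The $L$-loop cross-spectrum between the times $0$ and $\log\lambda$ is the polynomial $\sum_{n+n'=2L+2}\lambda^{n'}S_{n,n'}(k)$. Its maximum modulus on $|\lambda|=1$ is at least $S_{L+1,L+1}(k)$. After division by $L!$, Lemma 6.1 with $U=\mathbb C$ gives the second assertion. ∎

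### 6.3 The correlation function

For constant $\alpha$, the velocity is a gradient. Let $\Theta_n$ be the kernels of $-\nabla\cdot u$. Before symmetrisation, (2.1) gives the usual recursion, with $F_1=\Theta_1=1$:

$$
F_n=\frac{(n+\alpha-1)a_n+b_n}{(n-1)(n+\alpha)},\qquad \Theta_n=\frac{\alpha a_n+nb_n}{(n-1)(n+\alpha)},
$$

$$
a_n=\sum_{j=1}^{n-1}\frac{k\cdot k'}{|k'|^2}\,\Theta_jF_{n-j},\qquad
b_n=\sum_{j=1}^{n-1}\frac{|k|^2\,k'\cdot k''}{2|k'|^2|k''|^2}\,\Theta_j\Theta_{n-j}.
$$

Here $k'=p_1+\dots+p_j$ and $k''=k-k'$.

Choose a small closed ball $Q\not\ni0$ on which $P$ is bounded below, and such that $p\cdot p'\ge|p|^2/2$ for $p,p'\in Q$. On $Q^n$, every term of the recursion is positive. Keeping only $j=1$ in $a_n$, we find $\theta>0$ such that

$$
F_n\ge4^{-n}\quad\text{and}\quad|k|\ge\theta n\qquad\text{on }Q^n. \tag{6.2}
$$

These bounds survive symmetrisation.

*Proof of Theorem 2.2, part 2.* Let $P$ be supported in $\{|p|\le\Lambda\}$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $\{\theta\le|k|\le\Lambda\}$ and supported in $\{\theta/2\le|k|\le2\Lambda\}$. For large $m$, put $\chi_m=\chi(\cdot/m)$ and

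$$
J_m(\sigma)=\sum_{n,n'\le4m}\sigma^{n+n'}\int\chi_m\,S_{n,n'}\,dk .
$$

We estimate $J_m$ for real $\sigma$ with $\sigma^2\le\tau/m$, where $\tau>0$ is small.

By (2.2), $J_m(\sigma)$ is a sum of squares. Keeping the term with $m$ cross-contractions gives

$$
J_m(\sigma)\ge m!\,\|V(\sigma)\|^2,\qquad V(\sigma)=\sum_{n\le4m}\sigma^n\Gamma_{n,m},
$$

where the norm is that of $L^2\big(\chi_m(\sum_ip_i)\prod_iP(p_i)\,dp_i\big)$. The coefficient of $\sigma^m$ in $V$ is $F_m$, and $\|F_m\|^2\ge c^m$ by (6.2).

By Bernstein's lemma and Cauchy's estimate, the coefficients of a polynomial of degree $D$ are at most $3^D$ times its supremum on $[-1,1]$. Applying this to $\langle V,F_m\rangle$, after rescaling, we find a real $\sigma_m$ with $\sigma_m^2\le\tau/m$ and

$$
J_m(\sigma_m)\ge m!\,(\tau/m)^m\,c^m\,3^{-8m}\ge(c_2\tau)^m. \tag{6.3}
$$

On the other hand, (4.2) bounds the terms of $J_m(\sigma_m)$ with $n+n'>4m$ by $(C_2\tau^2)^m$ in total, for small $\tau$. The constants $c_2$ and $C_2$ do not depend on $\tau$ or $m$. Fix $\tau$ so small that $C_2\tau\le c_2/2$.

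The remaining terms form the partial sum

$$
\sum_{2L+2\le4m}\sigma_m^{2L+2}\int\chi_m\,S_L\,dk .
$$

Since $S_L$ is supported in $\{|k|\le(L+1)\Lambda\}$, only the indices with $L+1\ge\theta m/(2\Lambda)$ contribute.

Suppose that (2.3) converges in $\mathcal S'$ for some $\sigma_0\neq0$. The Banach–Steinhaus theorem gives $C$ and $a$ such that $|\int\chi_mS_L|\le Cm^a|\sigma_0|^{-2L-2}$ for all $m$ and $L$. For large $m$, the partial sum is then at most

$$
Cm^{a+1}\Big(\frac{\tau}{m|\sigma_0|^2}\Big)^{\theta m/(2\Lambda)} .
$$

This decays faster than any exponential in $m$, which contradicts (6.3). ∎
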